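\documentclass[aps, prd, amsmath, amssymb, onecolumn, nofootinbib, showkeys]{revtex4-1}
\usepackage[colorlinks]{hyperref}

\begin{document}

\title{Echo loops: a reflection method for testing Einstein's gravity without a parametrized metric}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
X-ray reflection provides some of the tightest limits on deviations from the Kerr metric. These limits rely on a chosen family of deformed metrics and on a model for the brightness of the disk. Here we show that neither is needed if the iron line is resolved in time after an axisymmetric flash. In any analytic, stationary, and axisymmetric spacetime, the echo of the line determines the orbital frequency and the redshift of the gas at every radius where the unknown emissivity is not smooth. Near every non-extremal Kerr black hole, the two edges of a large disk then fix the mass, the spin, and the Johannsen parameter $\alpha_{13}$. For sharp edges and ideal resolution, the error on $\alpha_{13}$ from $N$ photons is of order $1/N$, while a time-averaged line of the usual shape cannot do better than $(N\ln N)^{-1/2}$. All results are analytical, and no data are analyzed.
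\end{abstract}

\keywords{General relativity; Black holes; X-ray astronomy}

\maketitle

\section{Introduction}

General relativity predicts that the field of an astrophysical black hole is the Kerr solution, which depends only on the mass $M$ and the specific angular momentum $a$. Gas orbiting at a few gravitational radii can test this prediction where gravity is strongest.

Bambi et al.~\cite{source} carried out such a test with the reflection model {\sc relxill\_nk}~\cite{nk}. They fitted time-averaged spectra of four sources in the Johannsen metric~\cite{j}, with $\alpha_{13}$ as the only deformation parameter. For GX~339--4 they found $\alpha_{13}=-0.76^{+0.78}_{-0.60}$ (90\%). A later analysis that included the thermal spectrum reached $-0.02^{+0.03}_{-0.14}$ ($3\sigma$)~\cite{gx}, and the gravitational wave event GW230627 gives $0.067\pm0.164$ (99\%)~\cite{gw}. These bounds hold when all other deformations vanish. The X-ray bounds also depend on the adopted emissivity profile and angular emission law, and their statistical errors decrease as $N^{-1/2}$ with the number of photons.

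Two lines of earlier work are closest to the present one. The extreme energies and kinks of a line do not depend on the emissivity~\cite{bmp,ks,gates}, but their interpretation requires photon trajectories in a given metric. The response of the line to a flash has been computed for Schwarzschild and Kerr black holes~\cite{stella,rey,yr}, where loop-shaped features were noticed, and Jiang, Bambi, and Steiner showed numerically that it can sharpen a one-parameter test of the Kerr metric~\cite{jbs}. That method also compares the data with templates for a given metric.

In this paper we invert the response with no template. Section~\ref{s-rev} states the assumptions. In Section~\ref{s-loop} we prove that the response determines two gauge-invariant properties of the gas orbits, even when the metric, the inclination, the shape of the disk, the emissivity, and the angular emission law are all unknown. In Section~\ref{s-con} we apply this to the Johannsen metric. We show that infinitely many deformation parameters can be determined together, that the disk edges separate $\alpha_{13}$ from the spin, and that the error can decrease as $1/N$. The improvement is in the assumptions and in the convergence rate of the test. We do not obtain a new numerical bound for any source. We set $G_{\rm N}=c=1$.

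\section{X-ray reverberation}\label{s-rev}

A flash in the corona makes the disk fluoresce. For each photon we record the arrival time $t$ and the ratio $u$ between the known rest energy of the line and the observed energy. We call the expected distribution $\Psi(t,u)$ the {\it echo}. Our assumptions are the following.

(i) The metric is stationary, axisymmetric, and real analytic where the photons travel. The observer is far away, with four-velocity $\partial_t$. We assume no field equations, separability, or reflection symmetry.

(ii) The disk surface is a smooth surface of revolution, with rings labeled by $r\in[r_{\rm in},r_{\rm out}]$. The gas has four-velocity $(\partial_t+\Omega\,\partial_\phi)/z$, where $\Omega(r)>0$ and $z(r)>0$ are smooth and $dz/dr\neq0$. The quantity $z$ is the redshift invariant of Ref.~\cite{det}.

(iii) We see the direct image of the disk. Each point is joined to the observer by one ray, which depends smoothly on the point, leaves the disk transversally, and has non-conjugate end points. On every ring, the angular momentum per unit energy $\lambda$ of this ray has exactly two zeros, both simple. By the implicit function theorem, the travel time $T$ is then analytic in the position of the emitter.

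(iv) The flash reaches the whole ring $r$ at a time $\tau(r)$, with $\tau$ smooth, as it does for a source on the axis. The number of line photons received from a disk element is $I(r)\,w(r,\phi)\,dr\,d\phi$. The emissivity $I$ is any measurable function between two positive constants. The factor $w$ is any smooth positive function, and includes lensing, beaming, and the angular emission law. The continuum adds a term $\Psi_{\rm c}\ge0$ that is locally bounded together with all its $u$-derivatives, except at finitely many instants, which we discard.

We set $I=0$ outside the disk, and call a radius {\it sharp} if $I$ is not $C^\infty$ in any neighborhood of it. The closed set $S$ of sharp radii always contains the two edges. For a broken power law it also contains the breaking radius. For a typical continuous emissivity, in the sense of Baire category, it is the whole disk.

\section{The echo loop method}\label{s-loop}

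\subsection{One ring}

Let $k$ be the photon momentum, with $k_t=-1$ and $k_\phi=\lambda$. For a family of null geodesics with deviation vector $J$, the product $k\cdot J$ is constant along each ray, because its derivative is $k\cdot\nabla_Jk=\frac12J(k\cdot k)=0$. Move the emission event by $d\phi$ at fixed time. Then $k\cdot J$ equals $\lambda\,d\phi$ at the disk and $-dT$ at the observer. This gives the standard relation $\partial_\phi T=-\lambda$~\cite{ttf}.

In particular, $\oint\lambda\,d\phi=0$. The condition on the zeros of $\lambda$ in (iii) therefore follows from the two-branch form of the transfer function already used in {\sc relxill\_nk}~\cite{cun,nk}, in which $\partial_\phi\lambda$ vanishes only at one maximum and one minimum.

The energy ratio is $u=(1-\Omega\lambda)/z$. The disk is thus mapped to the plane of the data by $X=(t,u)$, where
\begin{equation}\label{e-X}
t=\tau(r)+T(r,\phi)\,,\qquad u=\frac{1+\Omega\,t_\phi}{z}\,.
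\end{equation}
Subscripts on $t$, $u$, and $X$ denote derivatives.

On a ring, $t$ has one minimum $t_1$ and one maximum $t_2$. Between them, the image of the ring consists of two graphs, $u^+(t)>1/z$ and $u^-(t)<1/z$. They join at two {\it tips}, where $t_\phi=0$ and $u_\phi\neq0$. The image is therefore a simple, regular, closed analytic curve, which we call the {\it loop} $C_r$. Equation~(\ref{e-X}) gives $d\phi=\Omega\,dt/(zu-1)$, and $\phi$ advances by $2\pi$ around the ring. Hence
\begin{equation}\label{e-loop}
\frac1z=u^\pm(t_1)=u^\pm(t_2)\,,\qquad
\frac{2\pi}{\Omega}=\int_{t_1}^{t_2}\left[\frac{1}{zu^+(t)-1}+\frac{1}{1-zu^-(t)}\right]dt\,.
\end{equation}
The shape of the loop gives $z$ and $\Omega$ exactly, however strong the light bending is. In the Newtonian limit the loop is the ellipse known from echo mapping of broad-line regions~\cite{wh}, and $\Omega$ is the ratio of its axes.

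These formulas are stable. Near a tip write $t=h(u)$, so that $h'(1/z)=0$ and $h''\ne0$. The part $|u-1/z|<\eta$ of that tip contributes
\begin{equation}
\frac1z\left|\int_{-\eta}^{\eta}\!\int_0^1h''(1/z+\beta x)\,d\beta\,dx\right|
\end{equation}
to the integral, and away from the tips the denominators are bounded below. Among nearby loops bounded in $C^3$, both $z$ and $\Omega$ are thus Lipschitz functions in the $C^2$ norm. By interpolation, an error $\sigma$ in the position of a loop with $n\ge3$ bounded derivatives produces errors $O(\sigma^{1-2/n})$.

\subsection{The whole disk}

The echo is a superposition of overlapping loops with unknown weights, so we have to show that single loops can be recovered from it.

\medskip\noindent{\bf Result 1.} {\it Two systems that satisfy (i)--(iv) and have the same echo have the same set of pairs $\{(\Omega(r),z(r)):r\in S\}$. They may otherwise differ in all their properties, including the metric.}\medskip

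As in tomography~\cite{quinto}, we use the wave front set of $\Psi$, which consists of the points and covectors at which $\Psi$ is not smooth. It is local, covariant, and unchanged by multiplication with a smooth positive function. The wave front set of a finite sum lies in the union of those of the terms, and contains every element that belongs to exactly one term~\cite{hor}. We also use the fact that two loops sharing an arc coincide, since they are analytic. Let $K$ be the compact set of critical values of $X$. The proof has four steps.

{\it Step 1: every loop has an arc outside $K$.} Let $\mathbf x_0=X(r_0,\phi_0)$ be a tip of $C_{r_0}$. Near $(r_0,\phi_0)$ we can use $(r,u)$ as coordinates and write $t=h(r,u)$. Since $h_u=(zu-1)/(\Omega u_\phi)$, at the tip we have
\begin{equation}
h_{ur}=\frac{u}{\Omega u_\phi}\frac{dz}{dr}\neq0\,.
\end{equation}
In a small coordinate box, different rings therefore have different slopes $h_u$ at the same $u$. Moreover $h_r(r_0,\cdot)$ has at most one zero, so the ring $r_0$ contains at most one critical point of $X$ in the box.

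Suppose that distinct points $\mathbf x_n\to\mathbf x_0$ of $C_{r_0}$ are images of critical points $q_n$ at which $X_\phi$ is tangent to $C_{r_0}$. Any limit $q$ of the $q_n$ has $X(q)=\mathbf x_0$ and $t_\phi=0$. By Eq.~(\ref{e-X}) it has $z=z(r_0)$, so $q=(r_0,\phi_0)$. For large $n$, the $q_n$ then lie in the box and, by tangency, on the ring $r_0$. This is a contradiction.

Hence $X$ is transverse to a short arc $\Gamma\subset C_{r_0}$ next to the tip, and $X^{-1}(\Gamma)$ is a smooth curve. At a critical point of $X$ on this curve, the image of $dX$ is a line transverse to $\Gamma$, so the restriction $X^{-1}(\Gamma)\to\Gamma$ is critical too. By Sard's theorem $K\cap\Gamma$ has zero length. Since $K$ is closed, the claim follows.

{\it Step 2: the echo reveals $K$.} Near a point outside $K$, the map $X$ has finitely many local inverses, and
\begin{equation}\label{e-sheets}
\Psi=\Psi_{\rm c}+\sum_jI\big(r_j(t,u)\big)\,w_j(t,u)\,.
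\end{equation}
Here $r_j$ and $w_j>0$ are smooth, $dr_j\ne0$, and the level curves of $r_j$ are arcs of loops. In particular $\Psi$ is locally bounded. On the other hand, a neighborhood of radius $\eta$ of a critical point sends at least a constant times $\eta^2$ photons into an area $O(\eta^3)$. Thus $K$ is exactly the set near which $\Psi$ is unbounded, and it is the same for both systems.

{\it Step 3: the loop of a sharp radius is not cancelled.} The wave front set of the $j$th term in Eq.~(\ref{e-sheets}) consists of the nonzero multiples of $dr_j$ at the points where $r_j\in S$. That of $\Psi_{\rm c}$ contains only multiples of $dt$, which are normal to a loop only at its tips.

Take $r_0\in S$ and a short arc of $C_{r_0}$ that avoids $K$ and the tips, say with $r_j=r_0$. For $l\ne j$, consider the closed subset of this arc on which $r_l\in S$ and $dr_l$ is parallel to $dr_j$. If it contained a subarc, $r_l$ would have a constant value $r'$ there, and so $C_{r'}=C_{r_0}$. Equation~(\ref{e-loop}) would give $z(r')=z(r_0)$ and hence $r'=r_0$. Two points of one ring would then have the same image, which is impossible. These finitely many closed subsets are therefore nowhere dense. On a subarc $\gamma$ that avoids them, the normal to $C_{r_0}$ belongs to the wave front set of $\Psi$.

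{\it Step 4: the second system has the same loop.} By Step~2, the second system also has a representation~(\ref{e-sheets}) near a point of $\gamma$, with functions $\tilde r_l$ and sharp set $\tilde S$. At each nearby point of $\gamma$ there must be an $l$ such that $\tilde r_l\in\tilde S$ and $d\tilde r_l$ is normal to $\gamma$. One of these finitely many closed sets contains a subarc, on which $\tilde r_l$ is constant. So $C_{r_0}$ is also the loop of a sharp radius of the second system, and Eq.~(\ref{e-loop}) gives the same $(\Omega,z)$. Exchanging the two systems completes the proof.

\subsection{Testing the Kerr hypothesis}

From now on the gas follows equatorial circular geodesics. With $F(r,\Omega)=-(g_{tt}+2\Omega g_{t\phi}+\Omega^2g_{\phi\phi})$, these satisfy
\begin{equation}\label{e-F}
z^2=F\,,\qquad \partial_rF=0\,.
\end{equation}
It follows that $dz/d\Omega=-L$ and $E=z+\Omega L$, where $E$ and $L$ are the specific energy and angular momentum of the gas. Where the sharp radii fill an interval, the echo therefore also measures $E(\Omega)$ and $L(\Omega)$.

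In the Kerr metric, $F=1-\Omega^2(r^2+a^2)-2M(1-a\Omega)^2/r$, and Eq.~(\ref{e-F}) gives the known orbits~\cite{bpt} in the form
\begin{equation}\label{e-kerr}
z^2=1-a^2\Omega^2-3(M\Omega)^{2/3}(1-a\Omega)^{4/3}\,.
\end{equation}
Retrograde disks have $a<0$. All measured pairs must lie on one curve of this two-parameter family. Three or more sharp radii thus give a null test that involves no deformed metric and no ray tracing.

\section{Constraints on the Johannsen metric}\label{s-con}

In the Johannsen metric~\cite{j,source},
\begin{equation}\label{e-FJ}
F=(r^2+f)\,\frac{\Delta(1-a\Omega)^2-(P\Omega-aA_2)^2}{(P-a^2A_2)^2}\,,
\end{equation}
where $\Delta=r^2-2Mr+a^2$, $P=(r^2+a^2)A_1$, and
\begin{equation}
f=\sum_{n\ge3}\epsilon_n\frac{M^n}{r^{n-2}}\,,\qquad
A_1=1+\sum_{n\ge3}\alpha_{1n}\frac{M^n}{r^n}\,,\qquad
A_2=1+\sum_{n\ge2}\alpha_{2n}\frac{M^n}{r^n}\,.
\end{equation}
A fourth function, $A_5$, appears only in $g_{rr}$ and does not affect $z(\Omega)$.

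One of the functions is redundant (see, e.g., Ref.~\cite{red}). At large radii, take $R=\sqrt{r^2+f}$ as the radial coordinate, multiply $P$ and $A_2$ by $\sqrt{\Delta(R)/\Delta(r)}$, and redefine $A_5$. The metric keeps its form, with $f=0$ and with $\alpha_{13}$ replaced by $\alpha_{13}-\epsilon_3/2$. All parameters below refer to this gauge.

\subsection{Many deformation parameters}

\noindent{\bf Result 2.} {\it Suppose that the series converge, that the disk orbits belong to a family extending to infinity with $d\Omega/dr\ne0$, and that $S$ is infinite. Then the echo determines $M$, $a$, every $\alpha_{1n}$, and, if $a\ne0$, every $\alpha_{2n}$, whatever $A_5$ is.}\medskip

The function $z(\Omega)$ is analytic, so by Result~1 it is fixed down to $\Omega=0$. Put $v=(M\Omega)^{1/3}$ and $r=M\zeta/v^2$. Then $(F-1)/v^2$ is analytic near $(\zeta,v)=(1,0)$ and equals $-2/\zeta-\zeta^2$ at $v=0$. Its critical point $\zeta=1$ is non-degenerate, so $z^2$ is a convergent series in $v$, and $\zeta=1+O(v)$. On the orbit, with $a_*=a/M$, Eq.~(\ref{e-FJ}) gives
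\begin{equation}
\frac{\partial F}{\partial A_1}=-2\,[1+O(v)]\,,\qquad
\frac{\partial F}{\partial A_2}=2a_*v^3\,[1+O(v)]\,.
\end{equation}

Now interpolate linearly between two pairs $(A_1,A_2)$ with the same $M$ and $a$. The displacement of the orbit does not contribute to the change of $z^2$, because $\partial_rF=0$. A difference in $\alpha_{1n}$ therefore first appears as $-2\,\delta\alpha_{1n}v^{2n}$, and a difference in $\alpha_{2n}$ as $2a_*\delta\alpha_{2n}v^{2n+3}$. Comparison with Eq.~(\ref{e-kerr}) gives
\begin{equation}
z^2=1-3v^2+4a_*v^5-(a_*^2+2\alpha_{13})v^6+2a_*\alpha_{22}v^7+O(v^8)\,.
\end{equation}
The terms in $\Omega^{2/3}$ and $\Omega^{5/3}$ fix $M$ and $a$. Each higher even power brings in one new $\alpha_{1n}$, and each higher odd power one new $\alpha_{2n}$. This proves Result~2. The triangular structure is analogous to the one Ryan found for vacuum multipoles~\cite{ryan}. Since the argument uses analytic continuation, it gives uniqueness without an error estimate.

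\subsection{The edges of the disk}

We now take the model of Ref.~\cite{source}: only $\alpha_{13}$ is free, and the disk starts at the innermost stable circular orbit (ISCO). Let $z_{\rm K}(M\Omega)$ be the relation between redshift and frequency at the Kerr ISCO as the spin varies. At the Kerr ISCO define $s=\sqrt{3r/M-2}$, which runs from 1 to 5 as $a_*$ runs from $1$ to $-1$.

\medskip\noindent{\bf Result 3.} {\it For every $|a_*|<1$,}
\begin{equation}\label{e-chi}
z_{\rm in}-z_{\rm K}(M\Omega_{\rm in})=-\chi\,\alpha_{13}+O(\alpha_{13}^2)\,,\qquad
\chi=\frac{\sqrt3\,Q}{(r/M)^{5/2}\,D\,(s^2-s+6)}>0\,,
\end{equation}
{\it where $D=3s^3-2s^2+10s-2$ and $Q\ge9$ is given in Eq.~(\ref{e-Q}). For sufficiently large $r_{\rm out}$, the map $(M,a,\alpha_{13},r_{\rm out})\mapsto(\Omega_{\rm in},z_{\rm in},\Omega_{\rm out},z_{\rm out})$ has an invertible Jacobian at $\alpha_{13}=0$.}\medskip

Set $M=1$ in the background, and regard $Z=z/\Omega$ as a function of $y=1/\Omega$. Then $Z'=E$, and the ISCO is at $Z''=0$. In the Kerr metric, with $\rho=\sqrt r$ and $\xi=\rho^3=y-a$,
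\begin{equation}\label{e-Z}
Z^2=y^2-a^2-3\xi^{4/3}\,,\qquad ZE=y-2\rho\,.
\end{equation}
Varying Eq.~(\ref{e-FJ}) at fixed $y$ and using $\partial_rF=0$, we find
\begin{equation}\label{e-var}
Z\,\delta Z=-r^2\,\delta M+(2\rho-a)\,\delta a-ZE\,p\,\delta\alpha_{13}\,,\qquad
p=\xi^{-1}+a^2\xi^{-7/3}\,.
\end{equation}
At the Kerr ISCO,
\begin{equation}\label{e-isco}
a=\frac{\rho(4-s)}{3}\,,\quad y=\frac{\rho(s^2-s+6)}{3}\,,\quad
Z=\frac{r(s-1)}{\sqrt3}\,,\quad E=\frac{s}{\sqrt3\,\rho}\,,\quad Z'''=\frac{4}{9Z\rho^5}\,.
\end{equation}
The last expression follows by differentiating $Z^2$ three times. Along this family $da/ds=-2(s-1)^2/(9\rho)$ and $dy/ds=D/(9\rho)$, both nonzero. The slope $\kappa$ of the family in the $(y,Z)$ plane satisfies
\begin{equation}
\kappa=E\,\frac{(s^2+2)(3s^2-2s+2)}{sD}\,,\qquad
E-\kappa=E\,\frac{2(s+2)(s-1)}{sD}\,.
\end{equation}

Now switch on $\alpha_{13}$ at fixed $M$ and $a$. The condition $Z''=0$ moves the ISCO by $\delta y=\alpha_{13}(Ep)''/Z'''$. Since $E'=0$ and $E''=Z'''$ there,
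\begin{equation}
\delta y=(p+m)\,\alpha_{13}\,,\qquad \delta Z_{\rm in}=Em\,\alpha_{13}\,,\qquad
m=\frac{Ep''}{Z'''}=\frac34\,s(s-1)\,\xi^2p''\,.
\end{equation}
Put $b=a^2/r^2=(4-s)^2/[3(s^2+2)]$, so that $\xi p=1+b$ and $\xi^3p''=2+70b/9$. The displacement away from the Kerr family is
\begin{equation}\label{e-res}
\delta Z_{\rm in}-\kappa\,\delta y=[(E-\kappa)m-\kappa p]\,\alpha_{13}=-\frac{EQ}{\xi sD}\,\alpha_{13}\,,
\end{equation}
where
\begin{equation}\label{e-Q}
Q=(s^2+2)(3s^2-2s+2)(1+b)-s(s+2)(s-1)^2\left(3+\frac{35}{3}b\right).
\end{equation}
Dividing Eq.~(\ref{e-res}) by $y$ gives Eq.~(\ref{e-chi}). With $x=s-1\in[0,4]$, we can rewrite $Q$ as
\begin{equation}
Q=9+2x+x^2(11-2x)+4x(4-x)(x-1)^2+\frac b3\left[27+54x+x^2(63-38x+10x^2)\right].
\end{equation}
The last quadratic has negative discriminant, so every term is non-negative and $Q\ge9$.

At fixed $M$, the map $(a,\alpha_{13})\mapsto(\Omega_{\rm in},z_{\rm in})$ therefore has an invertible Jacobian. When $M$ is also free, the variations that preserve the inner pair form a line, spanned by a vector with $\delta M\neq0$. For this vector, the right side of Eq.~(\ref{e-var}) at the outer edge is $-r_{\rm out}^2\delta M+O(\sqrt{r_{\rm out}})$, which is nonzero for large $r_{\rm out}$. A variation that preserves both pairs thus has $\delta M=\delta a=\delta\alpha_{13}=0$, and then $\delta r_{\rm out}=0$. This proves Result~3.

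Equation~(\ref{e-chi}) gives $\chi\approx6\times10^{-4}$ at $a_*=0$, $\chi\approx0.032$ at $a_*=2\sqrt2/3\approx0.94$, and $\chi\to1/\sqrt3$ as $a_*\to1$. The degeneracy between spin and $\alpha_{13}$ is broken at every spin, but only weakly for slow rotation.

\subsection{A finite number of photons}

Let the photons form a Poisson process with density $N\Psi$, obtained for instance by stacking flashes. We take $I$ piecewise continuous and $\Psi_{\rm c}$ continuous; both remain unknown, as does $w$. The two edge loops depend on
\begin{equation}
\vartheta=(M,a,\alpha_{13},r_{\rm out},i,\tau_{\rm in},\tau_{\rm out})\,,
\end{equation}
where $0<i<\pi/2$ is the inclination. We work in a small ball $\Theta$ around a Kerr point at which (iii) and Result~3 hold, and denote the true value by $\vartheta_*\in\Theta$.

By Step~1, each edge loop has a point that lies outside $K$ and off the loops of the other jumps of $I$. By Eq.~(\ref{e-sheets}), $\Psi$ jumps across the loop there. In a small window around that point, there are therefore constants $\ell,\mu>0$ such that $\Psi\ge\ell+\mu$ on the bright side and $\Psi\le\ell-\mu$ on the faint side. We suppose that a preliminary fit has supplied $\Theta$, the two windows, and their thresholds $\ell$. We allow the inequalities to fail within a distance $\sigma\ge0$ of the loops, with $\Psi$ still bounded. This covers blurring on the scale $\sigma$ by the detector, the line width, the duration of the flash, or a soft edge.

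Let $G(\vartheta)$ be the union of the bright sides of the two windows, and $n(G)$ the number of photons in it. Following the excess mass method~\cite{tsy}, we choose $\hat\vartheta$ to maximize
\begin{equation}
\Lambda(\vartheta)=n\big(G(\vartheta)\big)-N\int_{G(\vartheta)}\ell\,dt\,du
\end{equation}
on a grid of spacing $1/N$ in $\Theta$.

\medskip\noindent{\bf Result 4.} {\it There are constants $C,c>0$, independent of $N$ and $\sigma$, such that for large $N$ and all $x>0$}
\begin{equation}\label{e-rate}
{\rm Prob}\left(|\hat\vartheta-\vartheta_*|>C\sigma+\frac xN\right)\le Ce^{-cx}\,.
\end{equation}

Rates of $1/N$ are familiar for discontinuous densities~\cite{ih}. What has to be shown here is that every combination of parameters moves one of the two arcs.

Suppose that a variation $\delta\vartheta$ at the center of $\Theta$ moves neither arc to first order. The normal displacement of each loop is analytic in $\phi$, so it vanishes everywhere. Hence $\delta X=\nu(\phi)X_\phi$ for some periodic function $\nu$. Inserting this in Eq.~(\ref{e-X}) gives
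\begin{equation}
\delta\!\left(\frac1z\right)+\left[\delta\!\left(\frac\Omega z\right)+\frac\Omega z\,\frac{d\nu}{d\phi}\right]t_\phi=0\,.
\end{equation}
At a tip this gives $\delta z=0$. The bracket then vanishes, and integration over $\phi$ shows that $\delta\Omega=0$ and that $\nu$ is constant. This holds at both edges, so Result~3 gives $\delta M=\delta a=\delta\alpha_{13}=\delta r_{\rm out}=0$.

The constancy of $k\cdot J$ also gives $\partial_iT=k_\theta$, evaluated at the observer. The equation $\delta t=\nu t_\phi$ thus reduces to
\begin{equation}
\delta\tau+k_\theta\,\delta i+\nu\lambda=0
\end{equation}
around each edge. But $(-\lambda/\sin i,k_\theta)$ are Cartesian coordinates on the sky. By (iii), the image of a ring is a regular closed curve, so it cannot lie on a straight line. Hence $\delta i=\delta\tau=0$, and $\delta\vartheta=0$. For small $\Theta$, the area of the symmetric difference of $G=G(\vartheta)$ and $G_*=G(\vartheta_*)$ is therefore bounded above and below by positive multiples of $|\vartheta-\vartheta_*|$.

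For a small fixed $\eta>0$, the Poisson distribution gives
\begin{align}
\ln\left\langle e^{\eta[\Lambda(\vartheta)-\Lambda(\vartheta_*)]}\right\rangle
&=N\!\int_{G\setminus G_*}\!\left[(e^\eta-1)\Psi-\eta\ell\right]
+N\!\int_{G_*\setminus G}\!\left[(e^{-\eta}-1)\Psi+\eta\ell\right]\nonumber\\
&\le-c_1N|\vartheta-\vartheta_*|+C_1N\sigma\,,
\end{align}
because both integrands are at most $-\eta\mu/2$ outside the blurred strips. Let $\vartheta_1$ be the grid point closest to $\vartheta_*$. The same identity with $-\eta$ in place of $\eta$ shows that $\langle e^{\eta[\Lambda(\vartheta_*)-\Lambda(\vartheta_1)]}\rangle$ is bounded, since the areas involved are $O(1/N)$. The event $\hat\vartheta=\vartheta$ requires $\Lambda(\vartheta)\ge\Lambda(\vartheta_1)$. The Markov and Cauchy--Schwarz inequalities then give
\begin{equation}
{\rm Prob}(\hat\vartheta=\vartheta)\le\left\langle e^{\eta[\Lambda(\vartheta)-\Lambda(\vartheta_1)]/2}\right\rangle
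\le C_2\,e^{-c_1N|\vartheta-\vartheta_*|/4}
\end{equation}
whenever $|\vartheta-\vartheta_*|\ge2C_1\sigma/c_1$. There are $O(j^6)$ grid points at distances between $j/N$ and $(j+1)/N$ from $\vartheta_*$. Summing over $j$ proves Eq.~(\ref{e-rate}).

\subsection{Comparison with the time-averaged line}

For $\sigma=0$, Result~4 gives an error of order $1/N$ on $\alpha_{13}$. This rate is lost if the arrival times are discarded, even with perfect energy resolution and a known smooth emissivity.

We assume a fixed positive continuum and a line of the usual shape (see Ref.~\cite{gates} for the Kerr morphologies). By this we mean that $u$ has non-degenerate critical points along each edge and at most one critical point on the disk. If present, the latter is an interior non-degenerate minimum $u_0$, the blue edge of the line, with $\partial_iu_0\ne0$. By the Morse lemma, the profile $\Phi(u)$ is then a smooth function, plus a step at $u_0$, plus finitely many one-sided terms $|u-u_j|^{1/2}$ from the edges. The amplitudes and positions of these terms depend smoothly on the parameters.

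Change $\alpha_{13}$ from 0 to a small $\alpha>0$, and adjust $i$ to keep $u_0$ fixed. Only the square-root singularities move, and they move by $O(\alpha)$. Therefore
\begin{equation}
\int(\Phi_\alpha-\Phi_0)^2\,du\le C\alpha^2\ln(1/\alpha)\,.
\end{equation}
Since the continuum is positive, the Kullback--Leibler divergence between the two Poisson processes is $O(N\alpha^2\ln(1/\alpha))$. It is small when $\alpha$ is a small multiple of $(N\ln N)^{-1/2}$, and by Pinsker's inequality no test can then reliably tell the two models apart. No estimator based on such a time-averaged line has an error of smaller order than $(N\ln N)^{-1/2}$.

\section{Concluding remarks}

Reflection tests of the Kerr metric have so far fitted the brightness of the disk within a chosen family of spacetimes. We have shown that the singular curves of the line echo give the orbital frequency and the redshift of the gas through Eq.~(\ref{e-loop}), without a model for the metric or for the brightness. The measured pairs can be compared directly with the Kerr relation~(\ref{e-kerr}). In the disk model of Ref.~\cite{source}, the edges locally determine $\alpha_{13}$ at every non-extremal spin, with an ideal error of order $1/N$.

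The method has limitations. It needs an axisymmetric flash and a narrow line, and we have omitted higher-order images and returning radiation. Real edges have a finite width, and Eq.~(\ref{e-rate}) guarantees no further gain once $1/N$ falls below the blur $\sigma$. A real disk may also have no visible outer edge, in which case an independent mass is needed in Eq.~(\ref{e-chi}). Present observations do not resolve the echo at the required level, so the numerical bounds of Refs.~\cite{gx,gw} are not superseded. Simulations will be needed to find how much of the gain a given instrument can retain.

\end{document}
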